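\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title{The $\ell^p$ zero divisor problem for free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary nonzero, finitely supported function $\alpha$ on a free group, we determine the exponents $p<\infty$ for which the convolution equation $\alpha\beta=0$ has a nonzero solution in $\ell^p$. Equivalently, we determine the exponents $q>1$ for which the translates of $\alpha$ span $\ell^q$. This solves the zero divisor problem of Linnell and Puls for every element of a free group algebra. The answer can be read from the irreducible factors of $\alpha$, which are of three kinds. As an application, a spectral value of a finite range convolution operator is an eigenvalue on $\ell^p$ for all $p>2$, apart from one obstruction that comes from cyclic subgroups.
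\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the decay of solutions of convolution equations on a free group. Let $F$ be free on $x_1,\dots,x_d$, let $S=\{x_1^{\pm1},\dots,x_d^{\pm1}\}$, and let $|g|$ be the length of the reduced word $g\in F$. The \textbf{group algebra} $\C F$ consists of the finitely supported functions on $F$. If one of $\alpha,\beta$ is finitely supported, their product is
\[
(\alpha\beta)(g)=\sum_{h\in F}\alpha(h)\beta(h^{-1}g).
\]
We call $\alpha\in M_k(\C F)$ a \textbf{$p$-zero divisor} if $\alpha\beta=0$ for some nonzero column $\beta\in\ell^p(F)^k$. Throughout, $q$ is the exponent conjugate to $p$. For $1<p<\infty$ the Hahn--Banach theorem shows that $\alpha$ is not a $p$-zero divisor exactly when it is \textbf{cyclic} in $\ell^q$, meaning that the rows $P\alpha$, $P\in(\C F)^k$, are dense in $\ell^q(F)^k$.

For $p\le2$, no nonzero element of $\C F$ is a $p$-zero divisor \cite{Lin}. For $p>2$ some are, and two questions arise.

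{\bf Question 1:} {\em Which $\alpha$ are $p$-zero divisors?}

{\bf Question 2:} {\em For fixed $\alpha$, what happens at the critical value of $p$, and how does that value behave under products and adjoints?}

To answer them, we measure the growth of a matrix valued function $f$ on $F$ by
\[
\norm{f}_{p,n}=\Big(\sum_{|g|=n}|f(g)|^p\Big)^{1/p},\qquad
\rho_p(f)=\limsup_{n\to\infty}\norm{f}_{p,n}^{1/n}.
\]
A square matrix over $\C F$ that is injective on $\ell^2$ is either a unit or a product of \emph{atoms}, that is, of irreducible matrices. An atom is \textbf{axial} if it is stably associated to $1-\lambda w$, where $|\lambda|=1$ and $w\in F\setminus\{1\}$ is not a proper power. (These terms are explained in Section~\ref{sec:prelim}.)

\begin{theorem}\label{thm:main}
Let $\alpha\in M_k(\C F)$ be a nonunit that is injective on $\ell^2(F)^k$, for instance any nonzero nonunit of $\C F$. Write $\alpha=\alpha_1\cdots\alpha_\ell$ as a product of atoms, and let $2<p<\infty$. Then:
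\begin{enumerate}
\item $\alpha$ is a $p$-zero divisor if and only if some $\alpha_j$ is.
\item An axial atom is not a $p$-zero divisor.
\item If $\alpha_j$ is invertible on $\ell^2(F)^k$, then it is a $p$-zero divisor if and only if $\rho_q(\alpha_j^{-1})>1$.
\item If $\alpha_j$ is neither axial nor invertible on $\ell^2(F)^k$, then it is a $p$-zero divisor.
\end{enumerate}
\end{theorem}

Question 2 is answered by Corollary~\ref{cor:critical}. The critical exponent is never attained, the critical exponent of a product is the minimum of those of its factors, and $\alpha$ and $\alpha^*$ have the same critical exponent.

There are two reasons for asking these questions. The first is the analytic form of the zero divisor conjecture. Linnell and Puls \cite[Problem 1.1]{LP} ask, for a torsion-free group $G$ and $1\le p\le\infty$, when a nonzero element of $\C G$ can annihilate a nonzero element of $\ell^p(G)$. Continuing work of Puls \cite{Pu}, they studied free abelian groups and free groups, and for the latter they obtained $p$-zero divisors from radial functions.

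The second reason is Wiener's problem on the closure of translates. On $\Z$, cyclicity in $\ell^1$ and $\ell^2$ is decided by the zero set of the Fourier transform, while Lev and Olevskii \cite{LO} showed that the zero set does not decide it for general functions when $1<q<2$. For finitely supported functions on $\Z$ there is nothing to decide, since all nonzero ones are cyclic for $q>1$. On a free group the finitely supported case already has a threshold, which can lie anywhere between $1$ and $2$.

Much is known about special elements of $\C F$. Radial elements are governed by spherical functions \cite{FTP} and the Poisson transform \cite{MZ}, and symmetric nearest neighbour random walks are treated in \cite{FTS}. An example of Willis, discussed by Choi \cite{Ch}, shows that a sum of three group elements can be bounded below on $\ell^1$ without being surjective. On the free \emph{monoid}, the polynomials cyclic in $\ell^2$ were characterized by Jury, Martin and Shamovich \cite{JMS}, with a quantitative version in \cite{AAJS}. We know of no earlier criterion for general elements of $\C F$ when $2<p<\infty$.

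A general $\alpha$ has neither symmetry nor positivity to exploit. Its place is taken by a \emph{rational} right inverse, which we obtain as the finite part of a Green function. We then put the linear pencil of this inverse in block triangular form with column contractive diagonal blocks, the normal form used in \cite{AAJS}. Each block either disperses mass or carries it along a single axis, and this alternative produces the list in the theorem. Item (1) needs a separate argument, because $1-\lambda w$ is not surjective on $\ell^p$. A null vector of $\alpha$ therefore need not come from a null vector of $\alpha(1-\lambda w)$.

\subsection{Reader's Guide}
Section~\ref{sec:prelim} collects the facts we use about factorization, solutions on the tree, and rational functions. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and its corollaries, and ends with examples and questions.

\section{Preliminaries}\label{sec:prelim}

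\subsection{Solutions on the tree}
We regard $F$ as the vertex set of the tree with edges $\{g,gs\}$, $s\in S$. The \textbf{cone} $C(g)$ is the set of reduced words that begin with $g$. For a matrix valued function $\alpha$ put
\[
(T_\alpha\beta)(g)=\sum_h\alpha(h)\beta(gh)=\sum_h\alpha(g^{-1}h)\beta(h).
\]
Then $T_{\alpha\alpha'}=T_\alpha T_{\alpha'}$ for matrices over $\C F$, and $T_\alpha$ commutes with the translations $(h\beta)(g)=\beta(h^{-1}g)$. The change of variable $g\mapsto g^{-1}$ turns left multiplication by $\alpha$ into $T_\alpha$. We call $\beta$ a \textbf{solution} for $\alpha$ if $T_\alpha\beta=0$. Thus $\alpha$ is a $p$-zero divisor exactly when it has a nonzero solution in $\ell^p$.

With $p$ understood, $\beta$ is \textbf{decaying} if $\rho_p(\beta)<1$. Equivalently, for some $r>1$,
\[
\norm{\beta}_{(r)}:=\Big(\sum_g r^{p|g|}|\beta(g)|^p\Big)^{1/p}<\infty .
\]
Multiplying on either side by a matrix over $\C F$ does not increase $\rho_p$, and neither does applying $T_\alpha$.

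We use three standard properties of the finite von Neumann algebra of $F$ and its dimension function. A bounded one-sided inverse of a square convolution operator on $\ell^2(F)^k$ is two-sided. If a square matrix over $\C F$ is injective on $\ell^2$, then so are its adjoint and its square factors. A matrix with more columns than rows is never injective on $\ell^2$. We also use Haagerup's inequality \cite{Ha}, in the form that convolution by $f$ is bounded on $\ell^2$ if $\rho_2(f)<1$.

\subsection{Stable association and atoms}
\begin{definition}
Square matrices $\alpha,\alpha'$ over $\C F$ are \textbf{stably associated} if $\alpha\oplus I=U(\alpha'\oplus I)V$ for identity matrices of suitable sizes and matrices $U,V$ invertible over $\C F$. A matrix in $M_k(\C F)$ is \textbf{full} if it is not the product of a $k\times(k-1)$ matrix and a $(k-1)\times k$ matrix. It is an \textbf{atom} if it is full, is not a unit, and is not a product of two nonunits of $M_k(\C F)$.
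\end{definition}

Under stable association, $T_V$ gives a bijection between solutions which preserves membership in $\ell^p$, vanishing at infinity, and decay. If $\alpha'\gamma'=1$, then a corner of $V^{-1}(\gamma'\oplus I)U^{-1}$ is a right inverse of $\alpha$. A matrix that is injective on $\ell^2$ is full.

A \textbf{pencil} is a square matrix over $\C F$ supported in $\{1\}\cup S$. Every square matrix is stably associated to a pencil. This follows by repeated use of Higman's identity
\[
\begin{pmatrix}a+bc&0\\0&1\end{pmatrix}
=\begin{pmatrix}1&-b\\0&1\end{pmatrix}
\begin{pmatrix}a&b\\-c&1\end{pmatrix}
\begin{pmatrix}1&0\\c&1\end{pmatrix}.
\]

For $\alpha\in M_k(\C F)$ let $M_\alpha$ be the left module of rows $(\C F)^k/(\C F)^k\alpha$. The ring $\C F$ is a free ideal ring \cite{Lew}, so Cohn's factorization theory applies to it.

\begin{theorem}[{\cite[Sections 0.5 and 3.2]{Cohn}}]\label{thm:cohn}
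Every full nonunit in $M_k(\C F)$ is a product of atoms. Full matrices are stably associated if and only if their modules are isomorphic. The modules $M_\alpha$ with $\alpha$ full form an abelian subcategory of the left $\C F$-modules, whose simple objects correspond to the atoms. The subobjects of $M_\Lambda$ arise from the factorizations $\Lambda=\alpha'\alpha''$ into square matrices, the subobject being isomorphic to $M_{\alpha'}$ and the quotient to $M_{\alpha''}$.
\end{theorem}

In particular, suppose that $\alpha$ is an atom, $\Lambda$ is full, and there is a nonzero homomorphism $M_\alpha\to M_\Lambda$. Then $\Lambda=\alpha'\alpha''$ with $\alpha'$ stably associated to $\alpha$. The next lemma is known, and we include its short proof.

\begin{lemma}\label{lem:axialatom}
If $w\neq1$ is not a proper power and $\lambda\ne0$, then $1-\lambda w$ is an atom.
\end{lemma}
\begin{proof}
Since $F$ is orderable, $\C F$ is a domain whose units are monomials. Suppose $1-\lambda w=ab$. Moving a group element from one factor to the other, we may assume that $1$ lies in the supports of both. Let $K$ be the subgroup these supports generate, so that $w\in K$. If $K$ had rank at least two, there would be a nonzero homomorphism $K\to\Z$ killing $w$. In the resulting grading of the domain $\C K$ the product $ab$ is homogeneous, so $a$ and $b$ are homogeneous. Both then have degree $0$, a contradiction. Hence $K=\langle w\rangle$, and $1-\lambda w$ is irreducible in $\C[w,w^{-1}]$.
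\end{proof}

\subsection{Automatic decay}
The following lemma is a version on the tree of Datko's principle \cite{Da} that finite cost forces exponential decay.

\begin{lemma}\label{lem:decay}
Let $\alpha\in M_k(\C F)$.
\begin{enumerate}
\item If $1<p<\infty$ and $\alpha$ is a $p$-zero divisor, then $\alpha$ has a nonzero decaying solution.
\item If $\alpha$ has a nonzero solution vanishing at infinity, then it is a $p$-zero divisor for some $p<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\alpha$ is a pencil. Let $g=g's$ be reduced. A \emph{half solution} on $C(g)$ is a function on $\{g'\}\cup C(g)$ satisfying $T_\alpha\beta=0$ on $C(g)$, and its \emph{data} are $(\beta(g'),\beta(g))$. A solution remains a solution if on $C(g)$ we replace it by a half solution with the same data.

(1) For each $s$, the data of the $\ell^p$ half solutions on $C(s)$ form a finite dimensional space. We can therefore choose such a half solution depending linearly, hence boundedly, on its data. Take an $\ell^p$ solution that is nonzero at $1$, and let $\beta$ have least norm among the $\ell^p$ solutions agreeing with it on $\{1\}\cup S$. Comparison with the chosen half solutions gives
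\[
\sum_{h\in C(g)}|\beta(h)|^p\lesssim|\beta(g')|^p+|\beta(g)|^p\qquad(g\neq1).
\]
Put $t_n=\sum_{|h|\ge n}|\beta(h)|^p$ and sum over $|g|=n$. We get $t_{n+1}\le t_n\le C(t_{n-1}-t_{n+1})$, so $t_{n+1}\le\frac{C}{1+C}t_{n-1}$.

(2) In the same way, choose half solutions vanishing at infinity that depend linearly on their data. There is an $n$ such that their data on all subcones $n$ levels further out have at most half the size of the initial data. Start from a solution that vanishes at infinity and is nonzero at $1$. Substitute the chosen half solutions on the cones of levels $1,n+1,2n+1,\dots$ in turn. The result is a nonzero solution with $|\beta(g)|\lesssim2^{-|g|/n}$, which is in $\ell^p$ for large $p$.
\end{proof}

\begin{lemma}\label{lem:left}
Let $1<p<\infty$. If $\gamma\alpha=1$ and $\rho_q(\gamma)\le1$, then $\alpha$ is not a $p$-zero divisor.
\end{lemma}
\begin{proof}
Otherwise there is a decaying solution $\beta$, and after a translation $\beta(1)\ne0$. By H\"older's inequality on spheres, $\sum_{g,h}\gamma(g)\alpha(h)\beta(gh)$ converges absolutely. Summing first over $h$ gives $0$, while grouping the terms by the value of $gh$ gives $\beta(1)$.
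\end{proof}

\subsection{Rational functions and their spectral radii}
Call a tuple $A=(A_s)_{s\in S}$ of $m\times m$ matrices \textbf{nonbacktracking} if $A_sA_{s^{-1}}=0$ for all $s$. For reduced $g=s_1\cdots s_n$ put $A_g=A_{s_1}\cdots A_{s_n}$. We also write $A$ for the function $g\mapsto A_g$. Direct multiplication shows that this function is a two-sided inverse of the pencil
\[
\Lambda_A=I-\sum_{s\in S}A_s\,s .
\]
With the operator norm on matrices, $\norm{A}_{p,n}$ is submultiplicative in $n$. Up to normalization, $\rho_p(A)$ is the $p$-norm joint spectral radius \cite{Jia}. The number $\rho_2(A)$ is the outer spectral radius, whose square is the spectral radius of $\sum_sA_s\otimes\overline{A_s}$. It is continuous in $A$ and invariant under similarity. For a block triangular tuple it is therefore the maximum of its values on the diagonal blocks.

\begin{definition}
A matrix valued function $\gamma$ on $F$ is \textbf{rational} if $\gamma(g)=cA_gb$ for a nonbacktracking tuple $A$ and constant matrices $c,b$.
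\end{definition}

Equivalently, extending $\gamma$ by zero to the unreduced words gives a recognizable series on the free monoid over $S$. We use the basic theory of such series \cite[Chapters 1 and 2]{BR}. They are closed under sums, products, shifts and restriction to regular languages, so rational functions are closed under multiplication on either side by matrices over $\C F$. A rational function has a \emph{minimal} realization $(c,A,b)$, in which the columns of the $A_gb$ span $\C^m$, as do the rows of the $cA_g$. In that realization $A_g$ is a fixed linear function of the matrices $cA_uA_gA_vb$ with $|u|,|v|\le m$. Hence, for every exponent $p$,
\begin{equation}\label{eq:minimal}
\norm{\gamma}_{p,n}\lesssim\norm{A}_{p,n}\lesssim\sum_{i=0}^{2m}\norm{\gamma}_{p,n+i},
\qquad\rho_p(\gamma)=\rho_p(A).
\end{equation}

A tuple is \textbf{irreducible} if it has no nontrivial common invariant subspace. An irreducible tuple with $\rho_2(A)\le1$ is similar to a column contraction, that is, to a tuple with $\sum_sA_s^*A_s\le I$. This is proved in \cite[Section 2.5]{AAJS} from results of \cite{SSS}, and rests on the Perron--Frobenius theorem of Evans and H{\o}egh-Krohn \cite{EHK}.

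\begin{lemma}\label{lem:blocks}
Let $A$ be nonbacktracking and irreducible, with $\rho_2(A)\le1$. Then either $\rho_p(A)<1$ for all $p>2$, or $\Lambda_A$ is an axial atom.
\end{lemma}
\begin{proof}
We may assume that $A$ is a column contraction. Then
\begin{equation}\label{eq:column}
\sum_{|g|=n}A_g^*A_g\le I\qquad(n\ge1).
\end{equation}
The numbers $\mu_n=\max_{|g|=n}|A_g|\le1$ are submultiplicative, and $\norm{A}_{p,n}^p\le m\mu_n^{p-2}$. If some $\mu_n$ is less than $1$, the first alternative holds.

Otherwise compactness gives a vector $v_0$ and letters $s_1,s_2,\dots$ such that all the vectors $v_n=A_{s_n}\cdots A_{s_1}v_0$ have norm $1$. By \eqref{eq:column}, if $|A_gv|=|v|$ then $A_g^*A_gv=v$, and $A_{g'}v=0$ for every other word $g'$ of the same length. It follows that $v_i\perp v_j$ whenever the tails $(s_{i+1},s_{i+2},\dots)$ and $(s_{j+1},s_{j+2},\dots)$ differ. There are thus only finitely many tails. After dropping an initial segment, the sequence $(s_n)$ is periodic, with least period $l$ say.

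Put $w=s_l\cdots s_1$. Since $(A_{s_l}\cdots A_{s_1})^2\ne0$, this word is cyclically reduced, and by the minimality of $l$ it is not a proper power. The vectors $v$ with $|A_w^nv|=|v|$ for all $n$ form a nonzero invariant subspace for the contraction $A_w$. We may therefore choose $v_0$ in it with $A_wv_0=\lambda v_0$, $|\lambda|=1$.

The vectors $v_0,\dots,v_{l-1}$ are orthonormal, and $A_sv_i$ equals $v_{i+1}$ if $s=s_{i+1}$ and $0$ otherwise. By irreducibility they form a basis. In this basis the submatrix of $\Lambda_A$ on the indices $1,\dots,l-1$ is unitriangular, and its Schur complement is $1-\lambda w$. By Lemma~\ref{lem:axialatom} and Theorem~\ref{thm:cohn}, $\Lambda_A$ is an axial atom.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first settle the case of a matrix with a rational right inverse that decays in $\ell^p$. We then show that every atom that is not axial has such an inverse. A last lemma deals with axial factors, and the theorem follows by induction on the number of atoms.

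\begin{lemma}\label{lem:special}
Let $2<p<\infty$ and $\alpha\in M_k(\C F)$. Suppose $\alpha\gamma=1$, where $\gamma$ is rational and $\rho_p(\gamma)<1$.
\begin{enumerate}
\item If $\rho_q(\gamma)>1$, then $\alpha$ is a $p$-zero divisor.
\item If $\rho_q(\gamma)\le1$, then $\alpha$ is invertible on $\ell^2$ with inverse $\gamma$, and it is not a $p$-zero divisor. Moreover, every decaying $f$ equals $T_\alpha\beta$ for some decaying $\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(c,A,b)$ be a minimal realization of $\gamma$, of size $m$. Given $g,h\in F$, write $g=ug'$ and $h=uh'$, where $u$ is their longest common prefix. Then $\gamma(g^{-1}h)=cA_{g'^{-1}}A_{h'}b$. Split the sum defining $T_\gamma f(g)$ according to $j=|u|$ and $n=|h|$, and apply H\"older's inequality to the sum over $h'$. Taking the $\ell^p$ norm over $|g|=i$ gives
\begin{equation}\label{eq:mixed}
\norm{T_\gamma f}_{p,i}\lesssim\sum_{j\le i}\norm{A}_{p,i-j}\sum_{n\ge j}\norm{A}_{q,n-j}\norm{f}_{p,n}.
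\end{equation}
By \eqref{eq:minimal}, the numbers $\norm{A}_{p,n}$ decay exponentially.

(1) Put $a_n=\norm{A}_{q,n}$ and fix $1<\tau<\rho_q(A)$. The sequence $a_n\tau^{-n}$ is unbounded, so there are arbitrarily large $n$ at which it is at least as large as all its earlier terms. For such an $n$, \eqref{eq:minimal} gives $N\in[n,n+2m]$ with $\norm{\gamma}_{q,N}\gtrsim a_n$. The choice of $n$ and submultiplicativity give
\[
a_{N-j}\lesssim\tau^{-j}a_n\qquad(0\le j\le N),
\]
with a constant independent of $n$. By duality, applied to a suitable matrix entry of $\gamma$, there is $f$ supported on the sphere of radius $N$ with
\[
\norm{f}_{p,N}=a_n^{-1},\qquad\Big|\sum_h\gamma(h)f(h)\Big|\gtrsim1 .
\]
Let $\beta_N=T_\gamma f$. Then $|\beta_N(1)|\gtrsim1$, and $T_\alpha\beta_N=f$ vanishes on the ball of radius $N-1$. By \eqref{eq:mixed},
\[
\norm{\beta_N}_{p,i}\lesssim\sum_{j\le i}\norm{A}_{p,i-j}\,\tau^{-j},
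\]
so the $\beta_N$ are bounded in $\ell^p$. A pointwise limit along a subsequence is a nonzero solution in $\ell^p$.

(2) H\"older's inequality gives $\rho_2(\gamma)^2\le\rho_p(\gamma)\rho_q(\gamma)<1$. So $\gamma$ is bounded on $\ell^2$, and hence is a two-sided inverse of $\alpha$. By Lemma~\ref{lem:left}, $\alpha$ is not a $p$-zero divisor. If $\norm{f}_{p,n}\lesssim\theta^n$ with $\theta<1$, the inner sum in \eqref{eq:mixed} is $\lesssim\theta^j$. Thus the series $\beta=T_\gamma f$ converges absolutely and is decaying, and $T_\alpha\beta=f$.
\end{proof}

In the next proof, the product formula for the Green function and its algebraic dependence on the spectral parameter are classical \cite{Ao,FTS}. Dividing by taking the constant term of a singular expansion is familiar from the theory of distributions \cite{At}.

\begin{lemma}\label{lem:division}
If $\alpha\in M_k(\C F)$ is injective on $\ell^2$, then it has a rational right inverse $\gamma$ with $\rho_2(\gamma)\le1$.
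\end{lemma}
\begin{proof}
We may assume that $\alpha$ is a pencil. The pencil
\[
H=\begin{pmatrix}0&\alpha\\\alpha^*&0\end{pmatrix}
\]
is self-adjoint and injective on $\ell^2$. It is enough to find a right inverse of $H$ of the required kind, since its lower left block is a right inverse of $\alpha$. For $\eta>0$ let $G_\eta=(H-i\eta)^{-1}$, regarded as a function on $F$. By the spectral theorem and injectivity,
\begin{equation}\label{eq:green}
HG_\eta=1+i\eta G_\eta,\qquad\lim_{\eta\to0}\eta G_\eta(g)=0\quad(g\in F).
\end{equation}

\emph{Step 1: a realization that is algebraic in $\eta$.} Consider the following conditions on matrices $G$, $B_s$ and $P_s$, $s\in S$:
\begin{equation}\label{eq:system}
\begin{gathered}
G\Big(H(1)-i\eta+\sum_{t\in S}B_tH(t^{-1})\Big)=I,\\
H(s)+B_s\Big(H(1)-i\eta+\sum_{t\ne s^{-1}}B_tH(t^{-1})\Big)=0,\\
P_s\ge0,\qquad P_s=I+\sum_{t\neq s^{-1}}B_tP_tB_t^*.
\end{gathered}
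\end{equation}
Write $B_g$ for the product along the reduced word $g$. Iterating the third condition shows that $\sum_g|B_g|^2<\infty$. The first two conditions imply that $g\mapsto GB_g$ is a left inverse of $H-i\eta$. So every solution of \eqref{eq:system} satisfies $G_\eta(g)=GB_g$.

A solution exists for each $\eta>0$. Let $K_s$ be the resolvent at $i\eta$ of the compression of $T_H$ to the cone $C(s)$, and put $G=G_\eta(1)$ and $B_s=-H(s)K_s(s,s)$. Applying the resolvent identity to the removal of one edge at a time gives $G_\eta(g)=GB_g$, and $K_s(s,sh)=K_s(s,s)B_h$ when $sh$ is reduced. The first two conditions now follow from the diagonal entries of the equations defining $G_\eta$ and $K_s$. Also $B_{sh}=-H(s)K_s(s,sh)$ is square summable in $h$. We may thus take $P_s=\sum B_hB_h^*$, summed over the $h$ with $sh$ reduced.

The system \eqref{eq:system} is semialgebraic, so it has a solution depending semialgebraically on $\eta$. Near $\eta=0$ the entries of this solution are convergent Puiseux series with finitely many negative powers \cite{BCR}. Form block matrices indexed by $\{1\}\cup S$ as follows. The matrix $A_s$ has the block $B_s$ in the positions $(t,s)$ with $t\ne s^{-1}$, and zeros elsewhere. The row $c$ has $G$ in position $1$ and zeros elsewhere, and $b$ is a column of identity matrices. Then $A(\eta)$ is nonbacktracking, of size $m$ say, and
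\[
G_\eta(g)=c(\eta)A(\eta)_g\,b,\qquad\sum_g|A(\eta)_g|^2<\infty .
\]

\emph{Step 2: removing the poles of $A$.} The field of convergent Puiseux series is algebraically closed. Over it, conjugate $A$ to block triangular form with irreducible diagonal blocks. After a substitution $\eta=z^N$, all the entries involved lie in the fraction field of the discrete valuation ring $\mathcal O$ of convergent power series in $z$.

Let $D$ be a diagonal block, of size $n$. By square summability, every product of the matrices $A_s(\eta)$ has spectral radius at most $1$. The trace of every product of the $D_s$ is therefore bounded as $z\downarrow0$, and so lies in $\mathcal O$. By Burnside's theorem, finitely many of these products form a basis of the $n\times n$ matrices. As the trace form is nondegenerate, the entries of all the $D_g$ have poles of bounded order. Hence $\sum_gD_g\mathcal O^n$ is a free $\mathcal O$-module of rank $n$, invariant under $D$. In a basis of this module the block $D$ has entries in $\mathcal O$.

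Do this for each diagonal block, and then rescale the blocks by powers of $z$ to clear the poles above the diagonal. We obtain
\[
G_\eta(g)=c(z)A(z)_g\,b(z),
\]
where $A(z)$ is holomorphic at $0$, and $c(z)$ and $b(z)$ have poles of order at most some $K$. By continuity, $\rho_2(A(0))\le1$.

\emph{Step 3: the finite part.} Let $\gamma(g)$ be the coefficient of $z^0$ in $G_\eta(g)$. By \eqref{eq:green}, $H\gamma=1$. Also $\gamma(g)$ is the coefficient of $z^{2K}$ in $(z^Kc)A_g(z^Kb)$. So $\gamma$ is rational, with a realization given by the action of $A(z)$ on $(\C[z]/z^{2K+1})^m$. That tuple is block triangular with all diagonal blocks equal to $A(0)$, and hence $\rho_2(\gamma)\le1$.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $\alpha$ be an atom that is injective on $\ell^2$ and is not axial. Then $\alpha$ has a rational right inverse $\gamma$ with $\rho_p(\gamma)<1$ for all $p>2$.
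\end{lemma}
\begin{proof}
Let $(c,A,b)$ be a minimal realization of the right inverse $\gamma_0$ given by Lemma~\ref{lem:division}. Then $\rho_2(A)\le1$. Consider the function $\kappa=\alpha cA$, that is,
\[
\kappa(g)=\sum_h\alpha(h)\,cA_{h^{-1}g}.
\]
Suppose $g$ is longer than every word in the support of $\alpha$. Then each $h^{-1}g$ in this sum ends with the last letter of $g$. So $\kappa(g)A_ub=(\alpha\gamma_0)(gu)=0$ if $gu$ is reduced, and $\kappa(g)A_u=0$ if it is not. Minimality gives $\kappa(g)=0$.

Thus $\kappa$ is finitely supported and $\alpha c=\kappa\Lambda_A$. Right multiplication by $c$ therefore defines a homomorphism $M_\alpha\to M_{\Lambda_A}$. If it were zero, we would have $c=\kappa'\Lambda_A$ for a matrix $\kappa'$ over $\C F$. Then $\gamma_0=\kappa'b$ would be finitely supported and $\alpha$ would be a unit. So the homomorphism is nonzero.

Put $A$ in block triangular form with irreducible diagonal blocks. Each block $D$ has $\rho_2(D)\le1$, so $\Lambda_D$ is injective on $\ell^2$ by Lemma~\ref{lem:left}, and hence full. The module $M_{\Lambda_A}$ has a filtration whose quotients are the $M_{\Lambda_D}$. For some block $D$ we thus have a nonzero homomorphism $M_\alpha\to M_{\Lambda_D}$. By Theorem~\ref{thm:cohn}, $\Lambda_D=\alpha'\alpha''$ with $\alpha'$ stably associated to $\alpha$.

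If $\Lambda_D$ were an axial atom, then $\alpha''$ would be a unit and $\alpha$ would be axial. So Lemma~\ref{lem:blocks} gives $\rho_p(D)<1$ for all $p>2$. The function $\alpha''D$ is a rational right inverse of $\alpha'$ with the same decay, and stable association turns it into one for $\alpha$.
\end{proof}

It remains to deal with axial factors. To lie in the range of $1-\lambda w$, a function must satisfy one linear condition for each coset of $\langle w\rangle$. We satisfy all of them at once by correcting a given solution. Each correction is spread over $N$ points of its coset, which reduces its effect on the other cosets by the factor $N^{-1/q}$.

\begin{lemma}\label{lem:cancel}
Let $1<p<\infty$, let $\alpha\in M_k(\C F)$ be a $p$-zero divisor, and let $\kappa$ be a row of length $k$ over $\C F$. Let $|\lambda|=1$, and let $w\ne1$ be cyclically reduced and not a proper power. Then there are a nonzero decaying solution $\beta$ for $\alpha$ and a decaying function $\psi$ with
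\[
T_\kappa\beta=T_{1-\lambda w}\psi .
\]
\end{lemma}
\begin{proof}
By stable association, which only changes $\kappa$, we may assume that $\alpha$ is a pencil. For decaying $\beta$ define the \emph{charge}
\[
\chi_\beta(g)=\sum_{n\in\Z}\lambda^n(T_\kappa\beta)(gw^n).
\]
It satisfies $\chi_\beta(gw)=\lambda^{-1}\chi_\beta(g)$ and $\chi_{h\beta}(hg)=\chi_\beta(g)$.

{\bf Claim:} {\em there is a nonzero decaying solution $\beta$ with $\chi_\beta=0$.}

Granting the claim, put $f=T_\kappa\beta$ and
\[
\psi(g)=\sum_{n\ge0}\lambda^nf(gw^n)=-\sum_{n<0}\lambda^nf(gw^n).
\]
Then $\psi(g)-\lambda\psi(gw)=f(g)$. The words $w$ and $w^{-1}$ begin with different letters, so for each $g$ all the products $gw^n$ in one of the two sums are reduced. Consequently
\[
r^{|g|}|\psi(g)|\le\sum_{n\in\Z}r^{-|n||w|}\,r^{|gw^n|}|f(gw^n)|\qquad(r>1),
\]
and $\psi$ is decaying by Minkowski's inequality. We now prove the claim.

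\emph{Step 1: a charged solution supported in a cone.} Let $s$ be the first letter of $w$. Suppose first that $\chi_\beta(1)=0$ for every decaying solution with $\beta(1)=\beta(s)=0$. Then there is a linear functional $\phi$ with $\chi_\beta(g)=\phi(\beta(g),\beta(gs))$ for all decaying solutions $\beta$ and all $g$. Hence $|\chi_\beta(g)|=|\chi_\beta(gw^n)|\to0$ as $n\to\infty$. All charges vanish, and the claim follows from Lemma~\ref{lem:decay}.

Otherwise take a decaying solution with $\beta(1)=\beta(s)=0$ and $\chi_\beta(1)\neq0$. As $\alpha$ is a pencil, the restrictions $\beta^+$ of $\beta$ to $C(s)$ and $\beta^-$ to $F\setminus C(s)$ are both solutions. One of them has nonzero charge at $1$, and $w^{\pm K}\beta^\pm$ is supported in $C(w^{\pm K})$ for $K\ge1$. Replacing $(w,\lambda)$ by $(w^{-1},\lambda^{-1})$ does not change the charge. Taking $K$ large, we may therefore assume that we have a decaying solution $\varphi$ such that
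\[
\chi_\varphi(1)=1,\qquad\varphi\text{ and }T_\kappa\varphi\text{ are supported in }C(w^2).
\]

\emph{Step 2: the cosets.} The \emph{line} of a coset $g\langle w\rangle$ is the geodesic through the points $gw^n$, $n\in\Z$. Call $h$ \emph{outward} if $hw$ is reduced. Along a line, the distance to $1$ first decreases and then increases. The outward elements of a coset are therefore $g,gw,gw^2,\dots$ for a unique $g$. Let $L$ be the set of these representatives $g$, and note that $1\in L$. For $g\in L$ we have $|gw^n|\ge|g|+(|n|-2)|w|$. It follows that $\beta\mapsto\chi_\beta|_L$ is bounded in the norm $\norm{\cdot}_{(r)}$ for every $r>1$. In particular $\theta=\chi_\varphi|_L-\delta_1$ is decaying.

Suppose $g\in L$ and $\theta(g)\ne0$. Then $g\ne1$, and its line meets $C(w^2)$. We show that this line avoids the vertex $w$. If it did not, it would contain the segment from $w$ to $w^2$, which spells $w$. It cannot run through this segment in the negative direction, because $w$ is not conjugate to $w^{-1}$. In the positive direction, $w$ occurs in $\cdots www\cdots$ only at multiples of $|w|$, because $w$ is not a proper power. We would thus have $w\in g\langle w\rangle$, and so $g=1$.

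The whole line of $g$ therefore lies in $C(w)$. If $h$ is outward, translation by $h$ adds $|h|$ to the length of every vertex of this line, and so $hg\in L$.

Let $\mu$ be a scalar function supported on outward elements, and let $\xi$ be supported in $C(w)$. For each $n$, the products $hx$ with $h$ outward, $x\in C(w)$ and $|x|=n$ are reduced and distinct. Hence $\mu\xi=\sum_h\mu(h)\,h\xi$ satisfies
\begin{equation}\label{eq:multiplier}
\norm{\mu\xi}_{(r)}\le\norm{\mu}_{(r)}\sum_{n}r^n\norm{\xi}_{p,n}.
\end{equation}

\emph{Step 3: averaging.} Fix a decaying solution $\beta_0$ with $\beta_0(1)\neq0$. Choose $r_0>1$ so that $\norm{\beta_0}_{(r_0)}$, $\sum_nr_0^n\norm{\varphi}_{p,n}$ and $M=\sum_nr_0^n\norm{\theta}_{p,n}$ are all finite. Next choose $N$ with $2MN^{-1/q}<1$, and then $r\in(1,r_0]$ with $r^{N|w|}\le2$. For a function $\nu$ on $L$ put
\[
E\nu=\frac1N\sum_{g\in L}\sum_{j=0}^{N-1}\lambda^{-j}\nu(g)\,\delta_{gw^j}.
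\]
The points $gw^j$ are outward and distinct, so $\norm{E\nu}_{(r)}\le2N^{-1/q}\norm{\nu}_{(r)}$. If $\norm{\nu}_{(r)}<\infty$, then $(E\nu)\varphi$ is a decaying solution, by \eqref{eq:multiplier}.

Let $h=gw^j$ with $g\in L$ and $j\ge0$. The charge of $h\varphi$ at $g$ is $\chi_\varphi(w^{-j})=\lambda^j$. By Step 2, its charge on the rest of $L$ is $h\theta$. Summing over $g$ and $j$ gives
\[
\chi_{(E\nu)\varphi}\big|_L=\nu+(E\nu)\theta .
\]
By \eqref{eq:multiplier}, the operator $\nu\mapsto(E\nu)\theta$ has norm at most $2MN^{-1/q}<1$ for $\norm{\cdot}_{(r)}$. We can therefore solve $\nu+(E\nu)\theta=-\chi_{\beta_0}|_L$. The decaying solution $\beta=\beta_0+(E\nu)\varphi$ has zero charge on $L$, and hence everywhere. It is nonzero because $(E\nu)\varphi$ vanishes at $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $\alpha_j$ is injective on $\ell^2$. A solution for $1-\lambda w$ has constant modulus on every coset of $\langle w\rangle$, and this proves (2).

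Suppose $\alpha_j$ is not axial. By Lemmas~\ref{lem:atoms} and \ref{lem:special}, either $\alpha_j$ is a $p$-zero divisor, or it is invertible on $\ell^2$ with $\rho_q(\alpha_j^{-1})\le1$. This proves (4). Axial atoms are not invertible on $\ell^2$, so it also proves the ``if'' part of (3). The ``only if'' part is Lemma~\ref{lem:left}.

We turn to (1). If every $T_{\alpha_j}$ is injective on $\ell^p$, then so is their product. Conversely, if $\alpha_j$ is a $p$-zero divisor, then so is $\alpha_1\cdots\alpha_j$. By induction, it suffices to show that if $\alpha'=\alpha_1\cdots\alpha_{i-1}$ is a $p$-zero divisor, then so is $\alpha'\alpha_i$. This is clear if $\alpha_i$ is a $p$-zero divisor. Otherwise we find a decaying $\beta$ such that $f=T_{\alpha_i}\beta$ is a nonzero solution for $\alpha'$.

If $\alpha_i$ is not axial, take $f$ from Lemma~\ref{lem:decay}. Lemmas~\ref{lem:atoms} and \ref{lem:special} then provide $\beta$.

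If $\alpha_i$ is axial, write $\alpha_i\oplus I=U\big((1-\lambda w)\oplus I\big)V$. After a conjugation we may take $w$ cyclically reduced. Let $\kappa$ consist of the first $k$ entries of the first row of $U^{-1}$. By Lemma~\ref{lem:cancel} there is a nonzero decaying solution $f$ for $\alpha'$ such that
\[
T_{U^{-1}}\begin{pmatrix}f\\0\end{pmatrix}=\begin{pmatrix}T_{1-\lambda w}\psi\\f'\end{pmatrix}
\]
with $\psi$ and $f'$ decaying. Let $\beta$ consist of the first $k$ coordinates of $T_{V^{-1}}\binom{\psi}{f'}$. Then $\beta$ is decaying and $T_{\alpha_i}\beta=f$.
\end{proof}

The theorem has the following two consequences.

\begin{corollary}\label{cor:critical}
For every $\alpha\in M_k(\C F)$ that is injective on $\ell^2$ there is a number $p(\alpha)\in[2,\infty]$ such that, for $1\le p<\infty$, the matrix $\alpha$ is a $p$-zero divisor if and only if $p>p(\alpha)$. For two such matrices,
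\[
p(\alpha\alpha')=\min\{p(\alpha),p(\alpha')\},\qquad p(\alpha^*)=p(\alpha).
\]
Moreover, $\alpha$ annihilates a nonzero function vanishing at infinity if and only if $p(\alpha)<\infty$.
\end{corollary}
\begin{proof}
The spaces $\ell^p$ increase with $p$. Spheres grow at most exponentially, so a decaying function lies in $\ell^{p'}$ for some $p'<p$. Lemma~\ref{lem:decay} now gives the first and last assertions. The formula for products is Theorem~\ref{thm:main}(1). Taking adjoints reverses a factorization into atoms, and preserves both the three kinds of atoms and the numbers $\rho_q(\alpha_j^{-1})$.
\end{proof}

In particular, for $1<q<\infty$, every factor of a cyclic element of $\C F$ is cyclic in $\ell^q$. Also, the left translates of an element of $\C F$ span $\ell^q$ if and only if its right translates do.

\begin{corollary}
Let $\alpha\in M_k(\C F)$, and let $z$ belong to the spectrum of $\alpha$ on $\ell^2(F)^k$. If $\alpha-z$ has no axial factor, then $z$ is an eigenvalue of $\alpha$ on $\ell^p(F)^k$ for every $p>2$.
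\end{corollary}
\begin{proof}
We may assume that $\alpha-z$ is injective on $\ell^2$. One of its atoms is not invertible on $\ell^2$, and items (4) and (1) of the theorem apply.
\end{proof}

\subsection{Remarks and Questions}
Every value in $[2,\infty]$ occurs as a critical exponent. Let $\alpha=a_0+\sum_{i\ge1}a_ix_i$ with $|a_0|^2>\sum_{i\ge1}|a_i|^2$. The geometric series gives a rational inverse, and Lemma~\ref{lem:special} shows that $\alpha$ is a $p$-zero divisor if and only if
\[
\sum_{i\ge1}|a_i|^q>|a_0|^q .
\]
As $t$ runs through $(\sqrt2,2]$, the exponent $p(t+x_1+x_2)$ runs through $(2,\infty]$. The element $\sqrt2+x_1+x_2$ has $p(\alpha)=2$, by the same lemma. Critical exponents of integer elements need not be algebraic. For instance,
\[
p(2+x_1+x_2+x_3)=\frac{\log3}{\log(3/2)} .
\]
By Corollary~\ref{cor:critical}, this value is unchanged if we multiply on either side by any number of factors $1-w$ with $w\ne1$.

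Because matrix coefficients are allowed, the results apply to square matrices over the group algebra of any finitely generated virtually free group. One regards that algebra as a free module over the algebra of a free subgroup of finite index. They apply in the same way to periodic finite range operators on the universal cover of a finite graph.

Several questions are left open. We have not treated rectangular systems beyond the decay argument, nor the range $p<2$ for matrices that have a kernel in $\ell^2$. For a cyclic $\alpha$, we have not determined how fast the distance in $\ell^q$ from $1$ to $\{P\alpha:P\text{ supported in the ball of radius }n\}$ tends to $0$. Finally, the problem of Linnell and Puls concerns all torsion-free groups, and our proofs depend on the fact that a single edge disconnects the tree. We do not know whether Corollary~\ref{cor:critical} holds for the fundamental group of a closed hyperbolic surface.

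\end{document}
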